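\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\frac}
\newcommand{\veps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Blowup, scattering and solitons for DMNLS]{Infinite variance blowup, scattering and subthreshold solitons for the dispersion managed NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

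\begin{document}

\begin{abstract}
We consider the Gabitov-Turitsyn equation
\[
i\partial_t u+\dx^2u+\int_0^1 e^{-ir\dx^2}\big(|e^{ir\dx^2}u|^{p-1}e^{ir\dx^2}u\big)dr=0,\qquad p>9,
\]
and improve the global existence versus blowup dichotomy of Choi, Hong and Lee. For every mass, we raise the energy threshold and replace finite variance by $|x|^\sigma u_0\in L^2$ for some $\sigma>\f{p-5}{2(p-1)}$. For large mass, we reach the optimal threshold and prove that the global solutions scatter. For $p$ close to $9$, we show that scattering fails below the threshold of Choi, Hong and Lee.
\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem for the dispersion managed nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\begin{cases}
\displaystyle i\partial_t u+\dx^2u+\int_0^1 e^{-ir\dx^2}\big(|e^{ir\dx^2}u|^{p-1}e^{ir\dx^2}u\big)dr=0,\\
u(0,\cdot)=u_0\in H^1(\R),
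\end{cases}
\end{equation}
whose average dispersion is positive and normalized to one. Equations of this form go back to Gabitov and Turitsyn \cite{GT}, who averaged an NLS for an optical fiber with rapidly alternating dispersion. Write
\[
M[f]=\|f\|_{L^2}^2,\quad G[f]=\|\dx f\|_{L^2}^2,\quad P[f]=\f1{p+1}\int_0^1\|e^{ir\dx^2}f\|_{L^{p+1}}^{p+1}dr .
\]
By \cite{CHuL}, each $u_0\in H^1$ generates a unique maximal solution $u\in C((-T_{\min},T_{\max});H^1)$. It conserves the mass $M$ and the energy $E=\f12G-P$, and its $H^1$ norm diverges at any finite endpoint of its lifespan. Unless stated otherwise, we assume $p>9$, and we set
\[
\beta=\f{p-5}4>1,\qquad s_c=\f{p-5}{2(p-1)}\in\Big(\f14,\f12\Big).
\]

The closest earlier work is that of Choi, Hong and Lee \cite{CHL}. Let $\cC_p$ be the sharp constant in
\begin{equation}\label{GNS}
\int_\R\|e^{ir\dx^2}f\|_{L^{p+1}}^{p+1}dr\le \cC_p\,M[f]^{\f{p+7}4}G[f]^{\beta},
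\end{equation}
and put
\begin{equation}\label{k0}
k_0(m)=\Big[\f{p+1}{2\beta\,\cC_p}\,m^{-\f{p+7}4}\Big]^{\f1{\beta-1}},\qquad \cE_0(m)=\f{\beta-1}{2\beta}k_0(m).
\end{equation}
In this notation, their main theorem says the following. The solution is global if
\begin{equation}\label{CHLglobal}
E[u_0]<\cE_0(M[u_0])\quad\text{and}\quad G[u_0]<k_0(M[u_0]).
\end{equation}
If instead $E[u_0]<\cE_0(M[u_0])$, $G[u_0]>k_0(M[u_0])$ and $xu_0\in L^2$, then $T_{\min}<\infty$. They also ask whether the global solutions scatter, as they do for the classical NLS \cite{KeMe,DHR,FXC}. Here $u$ is said to \emph{scatter} if $e^{-it\dx^2}u(t)$ converges in $H^1$ as $t\to\infty$ and as $t\to-\infty$.

Kawakami and Murphy \cite{KM} found a time reversal symmetry which carries this blowup result over to positive times. Kowalski \cite{Ko} extended the virial identity of \cite{CHL} to higher dimensions. Scattering is known for small data \cite{CLL,KM}, and for weighted or large scale data in the defocusing case \cite{KM,Mu}. We know of no earlier result for \eqref{NLS} on finite time blowup with infinite variance, or on scattering up to a ground state.

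The inequality \eqref{GNS} ignores the length of the averaging interval. We replace it by a variational problem which retains it.

\begin{theorem}[Critical element for the constrained problem]\label{thm:var}
For all $m,k>0$, the supremum
\[
\Pi(m,k)=\sup\{P[f]: f\in H^1,\ M[f]\le m,\ G[f]\le k\}
\]
is attained by a function with $G[f]=k$. The equation $2\beta\,\Pi(m,k)=k$ has exactly one positive solution $k=k_1(m)$. Moreover, $k_1(m)>k_0(m)$ for every $m>0$, and $k_1(m)\sim m^{-\f{p+3}{p-5}}$ for large $m$.
\end{theorem}

Our main result is stated in terms of $\cE_1(m):=\f{\beta-1}{2\beta}k_1(m)>\cE_0(m)$.

\begin{theorem}[Global versus blowup criteria]\label{thm:main}
Let $p>9$, $m=M[u_0]>0$ and $E[u_0]<\cE_1(m)$. Then $G[u_0]\ne k_1(m)$, and the following hold.
\begin{enumerate}
\item[(i)] If $G[u_0]<k_1(m)$, then $u$ is global and $G[u(t)]<k_1(m)$ for all $t$.
\item[(ii)] If $G[u_0]>k_1(m)$, then $G[u(t)]>k_1(m)$ throughout the lifespan. If in addition $|x|^\sigma u_0\in L^2$ for some $\sigma>s_c$, then $T_{\min}<\infty$ and $T_{\max}<\infty$.
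\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains the dichotomy of \cite{CHL,KM} together with its endpoint $E[u_0]=\cE_0(m)$; see \eqref{gap}. The ratio $\cE_1(m)/\cE_0(m)$ tends to infinity with $m$. The choice $\sigma=\f12$ is allowed for every $p>9$. For instance, data of negative energy which decay like $|x|^{-1}$ blow up in finite time.
\end{remark}

For large mass we can go up to the optimal threshold. Define
\[
K[f]=2G[f]-(p-5)P[f]-\f4{p+1}\|f\|_{L^{p+1}}^{p+1}
\]
and
\[
\cE_*(m)=\inf\{E[f]:0<M[f]\le m,\ K[f]=0\}.
\]

\begin{theorem}[Scattering versus blowup below the ground state]\label{thm:sharp}
Let $p>9$. There is $m_*=m_*(p)$ such that for every $m\ge m_*$ we have $\cE_*(m)>\cE_1(m)$, and \eqref{NLS} has a standing wave $e^{i\omega t}\psi$ with $\omega>0$, $M[\psi]=m$ and $E[\psi]=\cE_*(m)$. Moreover, if $0<M[u_0]\le m$ and $E[u_0]<\cE_*(m)$, then the following hold.
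\begin{enumerate}
\item[(i)] If $K[u_0]>0$, then $u$ is global and scatters. This case includes all data of mass $m$ in Theorem \ref{thm:main} (i).
\item[(ii)] If $K[u_0]<0$ and $|x|^\sigma u_0\in L^2$ for some $\sigma>s_c$, then $T_{\min}<\infty$ and $T_{\max}<\infty$.
\end{enumerate}
\end{theorem}

The standing wave neither scatters nor blows up, so $\cE_*(m)$ cannot be increased. Theorem \ref{thm:sharp} answers the question of \cite{CHL} affirmatively for large mass. Without a restriction on the mass, the answer is negative.

\begin{theorem}[Failure of scattering]\label{thm:fail}
There is $p_1>9$ such that for $9<p<p_1$, the set of data satisfying \eqref{CHLglobal} contains the profile of a nonzero standing wave. It also contains a nonempty open subset of $H^1$ whose solutions scatter in neither time direction.
\end{theorem}

\begin{remark}
We do not remove the decay assumption in Theorem \ref{thm:main} (ii) entirely. For $m<m_*$, we neither identify the optimal threshold nor classify the global solutions. For the classical NLS, nonradial data of infinite variance were long known only to blow up or to grow unboundedly \cite{HR,DWZ}. Liu and Yang \cite{LY}, extending work of Yang, recently proved finite time blowup without any decay assumption for a range of powers in dimensions $d\ge2$. Their multiplier relies on the local conservation laws for mass and momentum, which \eqref{NLS} lacks.
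\end{remark}

The blowup proof adds two ideas to the virial computation of \cite{Gl,CHL}. First, we do not truncate the weight $x^2$, because a truncation does not commute well with the propagators in the nonlinearity. Instead, we subtract from $u$ a free wave whose size and location are adapted to $\sup_{t\le T}G[u(t)]$. Second, we use the boundary term in the virial identity, which is discarded in \cite{CHL}. It is exactly the term through which $G$ can decrease. The virial identity therefore controls $G$ pointwise in time, not only on average, and this rules out blowup in infinite time.

The proof of Theorem \ref{thm:sharp} follows the scheme of Kenig and Merle \cite{KeMe}. We use the norms of \cite{FXC}, shifted as in \cite{KM}, variational arguments in the style of \cite{Je,IMN}, and an interaction functional as in \cite{DM}. Theorem \ref{thm:fail} comes from a second potential well, which exists at $p=9$ for masses just below the critical one.

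Section \ref{sec:local} collects the local theory, and Section \ref{sec:virial} contains the virial estimates. Theorems \ref{thm:var} and \ref{thm:main} are proved in Section \ref{sec:main}, Theorem \ref{thm:sharp} in Section \ref{sec:sharp}, and Theorem \ref{thm:fail} in Section \ref{sec:fail}.

\medskip
\noindent\textbf{Notation.}
We write $U_r=e^{ir\dx^2}$, $F(z)=|z|^{p-1}z$, $(f,h)=\operatorname{Re}\int f\bar h\,dx$ and $\jb x=(1+x^2)^{1/2}$. The space $H^{1,\sigma}$ has the norm $\|f\|_{H^1}+\|\jb x^\sigma f\|_{L^2}$. The relation $A\sim B$ means $A\lesssim B\lesssim A$.

\section{Preliminary local theory}\label{sec:local}

Differentiating $\|\jb x^\sigma U_rf\|_{L^2}^2$ in $r$ gives
\begin{equation}\label{weight}
\|\jb x^\sigma U_rf\|_{L^2}\le\|\jb x^\sigma f\|_{L^2}+2|r|\,\|\dx f\|_{L^2},\qquad 0\le\sigma\le1,
\end{equation}
so $U_r$ preserves $H^{1,\sigma}$. \emph{From now on we replace $u$ by $U_1u$.} This moves the averaging interval to $I=[-1,0]$ and does not affect the theorems. The equation becomes
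\begin{equation}\label{eq}
i\partial_tu+\dx^2u+N(u)=0,\qquad N(f)=\int_IU_{-r}F(U_rf)\,dr.
\end{equation}
With $g_f(r)=\f1{p+1}\|U_rf\|_{L^{p+1}}^{p+1}$, the functionals become $P[f]=\int_Ig_f\,dr$ and
\begin{equation}\label{K}
K[f]=2G[f]-4\beta P[f]-4g_f(-1)=4\beta E[f]-2(\beta-1)G[f]-4g_f(-1).
\end{equation}
The involution $\cT f=U_1\bar f$ satisfies $U_r\cT f=\overline{U_{-1-r}f}$. Hence it preserves $M$, $G$ and $E$, and $\cT u(-t)$ is a solution whenever $u(t)$ is. This is the symmetry of \cite{KM}.

We record some elementary facts. Since $\|U_rf\|_{L^\infty}^4\le M[f]G[f]$, we have
\begin{equation}\label{GN}
g_f(r)\le\tfrac1{p+1}M[f]\,(M[f]G[f])^{\f{p-1}4}.
\end{equation}
For $f\in H^1$, the function $g_f$ is $C^1$. With $h=U_rf$,
\[
g_f'(r)=(F(h),i\dx^2h)=(p-1)\int|h|^{p-3}\operatorname{Re}(\bar h\dx h)\operatorname{Im}(\bar h\dx h)\,dx,
\]
and therefore
\begin{equation}\label{gprime}
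|g_f'(r)|\le\tfrac{p-1}2(M[f]G[f])^{\f{p-1}4}G[f].
\end{equation}
The scaling $f^y(x)=y^{1/4}f(\sqrt y\,x)$ preserves $M$, and
\begin{equation}\label{scale}
G[f^y]=yG[f],\quad g_{f^y}(r)=y^{\beta+1}g_f(yr),\quad P[f^y]=y^\beta\int_{-y}^0g_f\,dr .
\end{equation}
In particular, $K[f^y]=4y\f d{dy}E[f^y]$.

If $f_n\rightharpoonup f$ in $H^1$, then $U_rf_n(x)\to U_rf(x)$ for all $r$ and $x$. By the Br\'ezis-Lieb lemma \cite{BL},
\begin{equation}\label{split}
\Phi[f_n]=\Phi[f]+\Phi[f_n-f]+o(1)
\end{equation}
when $\Phi[f]$ is any of $M[f]$, $G[f]$, $P[f]$, $g_f(-1)$. Finally, suppose that $f_n$ is bounded in $H^1$ and $\max_Ig_{f_n}\ge c>0$. Then $|U_{r_n}f_n(x_n)|\ge c'>0$ for some $r_n\in I$ and $x_n\in\R$. So a subsequence of $f_n(\cdot+x_n)$ has a nonzero weak limit.

\begin{lemma}[Weighted theory]\label{lem:weighted}
Let $s_c<\sigma\le1$. Then
\begin{equation}\label{decay}
\|\jb x|f|^{p-1}\|_{L^\infty}\lesssim\|f\|_{H^{1,\sigma}}^{p-1},
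\end{equation}
and $N$ maps $H^{1,\sigma}$ continuously into $H^{1,1}$. If $u_0\in H^{1,\sigma}$, then $u$ is continuous in $H^{1,\sigma}$ throughout its lifespan.
\end{lemma}

\begin{proof}
We have $\jb x^\sigma|f(x)|^2\le2\|\jb x^\sigma f\|_{L^2}\|\dx f\|_{L^2}$ and $\sigma(p-1)/2>\beta>1$. This gives \eqref{decay}. By \eqref{weight} and \eqref{decay}, $N:H^{1,\sigma}\to H^{1,1}$ is Lipschitz on bounded sets. Thus \eqref{eq} is locally well-posed in $H^{1,\sigma}$. Since $\|N(f)\|_{H^{1,\sigma}}\lesssim\|f\|_{H^1}^{p-1}\|f\|_{H^{1,\sigma}}$, Gr\"onwall's inequality gives the last claim.
\end{proof}

The rest of this section is needed only for Theorem \ref{thm:sharp} (i). Let
\[
a=\f{2(p^2-1)}{p+3},\qquad q=\f{4(p+1)}{p-1}.
\]
Then $(q,p+1)$ is admissible, $a>\max\{p,q\}$, and $\f{p-1}a=1-\f2q$. For an interval $J$ and a function $H=H(t,r,x)$, set
\[
\|u\|_{X(J)}=\|U_ru(t)\|_{L^a_{t,r}L^{p+1}_x(J\times I\times\R)},\qquad
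\|H\|_{Y(J)}=\|H\|_{L^{a/p}_{t,r}L_x^{(p+1)/p}(J\times I\times\R)},
\]
\[
\cD H(t)=\int_0^t\int_IU_{t-s-r}H(s,r)\,dr\,ds .
\]
The Strichartz estimate and interpolation give, for some $\vartheta\in(0,1)$,
\begin{equation}\label{lin}
\|U_tf\|_{X(\R)}\lesssim\|f\|_{H^1}^{1-\vartheta}\|U_tf\|_{L^\infty_{t,x}}^\vartheta\lesssim\|f\|_{H^1}.
\end{equation}
The operator $U_{t-s+r'-r}:L^{(p+1)/p}\to L^{p+1}$ has norm $O(|t-s+r'-r|^{-2/q})$. We apply the Hardy-Littlewood-Sobolev inequality for fixed $r,r'$, and then integrate in $r$ and $r'$. This gives
\begin{equation}\label{duh}
\|\cD H\|_{X(J)}\lesssim\|H\|_{Y(J)}\qquad\text{if }0\in J.
\end{equation}

\begin{lemma}[Stability and scattering criterion]\label{lem:stab}
Let $u\in C(J;H^1)$ solve \eqref{eq}, where $0\in J$.
\begin{enumerate}
\item[(i)] For each $B$ there is $\veps_0(B)>0$ with the following property. If $\tilde u\in C(J;H^1)$, $\|\tilde u\|_{X(J)}\le B$ and
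\[
\|\tilde u-U_tu(0)-i\cD F(U_r\tilde u)\|_{X(J)}\le\veps\le\veps_0(B),
\]
then $\|u-\tilde u\|_{X(J)}\lesssim_B\veps$.
\item[(ii)] If $J=\R$ and $u\in L^\infty(\R;H^1)\cap X(\R)$, then $u$ scatters.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider $t\ge0$; negative times are treated in the same way. Divide the time interval into $O_B(1)$ consecutive intervals $J_k$ with $\|\tilde u\|_{X(J_k)}\le\eta$, where $\eta$ is a small constant. By \eqref{duh} and H\"older's inequality, $d_k=\|u-\tilde u\|_{X(J_k)}$ satisfies
\[
d_k\le\veps+C\sum_{j\le k}\big(\eta^{p-1}d_j+d_j^p\big).
\]
The same holds when $J_k$ is cut off at any time. A continuity argument and induction on $k$ give $d_k\le C_k\veps$ for small $\veps$.

(ii) Let $Z(J')=\sup_{r\in I}\|U_ru\|_{L^q(J';W^{1,p+1})}$. It is finite for bounded $J'$, because $N(u)\in L^\infty H^1$. By H\"older's inequality,
\[
\int_I\|F(U_ru)\|_{L^{q'}(J';W^{1,(p+1)/p})}\,dr\lesssim\|u\|_{X(J')}^{p-1}Z(J').
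\]
Arguing as for \eqref{duh}, we get $Z(J')\lesssim\|u\|_{L^\infty H^1}+\|u\|_{X(J')}^{p-1}Z(J')$. Subdividing $\R$ gives $Z(\R)<\infty$. The dual Strichartz estimate now shows that $U_{-t}u(t)$ is Cauchy in $H^1$ as $t\to\pm\infty$.
\end{proof}

\section{Virial estimates}\label{sec:virial}

Let $j_f=\operatorname{Im}(\bar f\dx f)$, $V[f]=\|xf\|_{L^2}^2$ and $A[f]=\int xj_f\,dx$. The identities behind the next lemma are those of \cite[Section 3]{CHL}. We add a forcing term and keep the boundary term in $K$.

\begin{lemma}\label{lem:virial}
Every $H^1$ solution of \eqref{eq} satisfies
\begin{equation}\label{Gdot}
\tfrac d{dt}G[u]=2g_u(0)-2g_u(-1).
\end{equation}
If $v,\cR\in C([0,T];H^{1,1})$ and $i\partial_tv+\dx^2v+N(v)+\cR=0$, then
\begin{align}
\tfrac d{dt}V[v]&\le4A[v]+2\|xv\|_{L^2}\|x\cR\|_{L^2},\label{Vdot}\\
\tfrac d{dt}A[v]&\le K[v]+2\|v\|_{H^1}\|\jb x\cR\|_{L^2}.\label{Adot}
\end{align}
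\end{lemma}

\begin{proof}
Since $U_{-t}u\in C^1(H^1)$, we have $\f d{dt}G[u]=2(\dx u,i\dx N(u))=2\int_Ig_u'\,dr$. This is \eqref{Gdot}. Similarly, $U_{-t}v\in C^1(H^{1,1})$, and
\begin{align*}
\tfrac d{dt}V[v]&=4A[v]+2\big(xv,ix(N(v)+\cR)\big),\\
\tfrac d{dt}A[v]&=2G[v]-2\big((x\dx+\tfrac12)v,N(v)+\cR\big).
\end{align*}
Let $f$ be a Schwartz function. By \eqref{scale},
\[
\big((x\dx+\tfrac12)f,N(f)\big)=2\tfrac d{dy}P[f^y]\big|_{y=1}=2\beta P[f]+2g_f(-1).
\]
Also, $U_rx^2f=\big(x^2+i(4rx\dx+2r+4r^2\partial_r)\big)U_rf$. Hence
\[
(xf,ixN(f))=\int_I\big((2p-2)rg_f+4r^2g_f'\big)dr=2(p-5)\int_Irg_f\,dr-4g_f(-1)\le0 .
\]
Both identities extend to $f\in H^{1,1}$ by continuity, and the lemma follows.
\end{proof}

Next, we split off a part of the data whose free evolution stays away from the origin.

\begin{lemma}[Phase space splitting]\label{lem:packet}
Let $u_0\in H^{1,\sigma}$ with $0<\sigma\le1$. There is a bounded function $\nu(R)$, tending to $0$ as $R\to\infty$, with the following property. Whenever $1\le T\le R$, we can write $u_0=v_0+z_0$ so that
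\begin{equation}\label{data}
V[v_0]\lesssim R^{2-2\sigma}+\nu(R)T^2,\qquad\|z_0\|_{H^1}^2\lesssim\nu(R),\qquad\|z_0\|_{L^2}\lesssim R^{-\sigma},
\end{equation}
and, for all $|s|\le T$ and $n\ge1$,
\begin{equation}\label{zfar}
\|U_sz_0\|_{H^{1,\sigma}}\lesssim1,\qquad\sup_{|x|\le R/2}\big(|U_sz_0|+|\dx U_sz_0|\big)\lesssim_nT^2(T/R)^n .
\end{equation}
The constants do not depend on $T$ or $R$.
\end{lemma}

\begin{proof}
We use the standard wave packet transform. Let
\[
\phi(x)=\pi^{-1/4}e^{-x^2/2},\qquad\phi_{y,\eta}(x)=(2\pi)^{-1/2}e^{i\eta x}\phi(x-y),\qquad\cW f(y,\eta)=\int f\,\overline{\phi_{y,\eta}}\,dx .
\]
By Plancherel's theorem,
\[
\int|\cW f|^2d\eta=(|f|^2*\phi^2)(y),\qquad\int|\cW f|^2dy=(|\hat f|^2*\phi^2)(\eta).
\]
Hence $\cW^*\cW=1$. For every $l\in\R$, the map $\cW$ is bounded from $L^2(\jb x^{2l}dx)$ to $L^2(\jb y^{2l}dy\,d\eta)$, and from $H^l$ to $L^2(\jb\eta^{2l}dy\,d\eta)$. By duality, $\cW^*$ is bounded in the opposite directions. Put $c=\cW u_0$ and
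\[
\Omega=\{(y,\eta):|y|\ge R,\ |y|\ge8T|\eta|\},\quad z_0=\cW^*(1_\Omega c),\quad\nu(R)=\iint_{|y|\ge R}\jb\eta^2|c|^2dy\,d\eta .
\]
Then $v_0=\cW^*(1_{\Omega^c}c)$. On $\Omega^c$, either $|y|<R$ or $R\le|y|<8T|\eta|$. This gives \eqref{data}.

On $\Omega$ we have $T\jb\eta\le2|y|$. By \eqref{weight}, the operator $U_s\cW^*1_\Omega$ is therefore bounded from $L^2(\jb y^{2l}dy\,d\eta)$ to $L^2(\jb x^{2l}dx)$ for $l=0$ and $l=1$, uniformly in $|s|\le T$. Interpolation gives the same for $l=\sigma$, which proves the first bound in \eqref{zfar}.

Finally, let $|x|\le R/2$ and $(y,\eta)\in\Omega$. Then $|y|/4\le|x-y-2s\eta|\le2|y|$. The explicit evolution of a Gaussian gives
\[
|U_s\phi_{y,\eta}(x)|+|\dx U_s\phi_{y,\eta}(x)|\lesssim|y|\,e^{-y^2/(160T^2)}.
\]
The second bound in \eqref{zfar} follows from the Cauchy-Schwarz inequality on $\Omega$.
\end{proof}

\begin{proposition}[Blowup criterion]\label{prop:blowup}
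Let $u_0\in H^{1,\sigma}$ with $\sigma>s_c$. If $K[u(t)]\le-\delta<0$ for all $t\in[0,T_{\max})$, then $T_{\max}<\infty$.
\end{proposition}

\begin{proof}
We may assume $\sigma<1$. Suppose that $T_{\max}=\infty$, and define
\[
D(t)=1+G[u(t)]+g_{u(t)}(-1),\qquad\Theta(T)=\int_0^T(T-t)D(t)\,dt,
\]
\[
\Gamma(T)=1+\max_{0\le t\le T}G[u(t)],\qquad\Lambda(T)=T^2+T\,\Gamma(T).
\]
Note that $\Theta(T)\ge T^2/2$. A convex combination of the hypothesis and the last expression in \eqref{K} gives $K[u(t)]\le-c_0D(t)$ for some $c_0>0$. Below, constants may depend on $u_0,p,\sigma,\delta$ but not on $T$, and $o(1)$ refers to $T\to\infty$.

\smallskip
\emph{Step 1. There is $\veps>0$ such that, for all large $T$,}
\begin{equation}\label{upper}
\Theta(T)\lesssim\Lambda(T)^{1-\veps}.
\end{equation}
Write $\Gamma=\Gamma(T)$ and $\Lambda=\Lambda(T)$. Since $\sigma>s_c$, we can fix $\theta$ with
\[
\f{p-1}{p+3}<\theta<\f1{2(1-\sigma)}.
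\]
Let $R=\Lambda^\theta$. As $\theta>\f23$, we have $R\ge T\Lambda^{1/6}$. Take $v_0$ and $z_0$ from Lemma \ref{lem:packet}, and put $z(t)=U_tz_0$ and $v=u-z$. By Lemma \ref{lem:weighted} and Duhamel's formula, Lemma \ref{lem:virial} applies to $v$ with $\cR=N(v+z)-N(v)$.

We first compare $K[v]$ with $K[u]$. Since $\|z\|_{H^1}=o(1)$, we have $G[v]\le G[u]+o(1)D$. For each $\eta>0$, we also have $g_v\ge(1-\eta)g_u-C_\eta o(1)$. Moreover, $P[u]=\f12G[u]-E[u_0]\lesssim D$. Hence, for large $T$,
\begin{equation}\label{Kv}
K[v(t)]\le-\tfrac{c_0}2D(t),\qquad\|v(t)\|_{H^1}^2\lesssim\min\{D(t),\Gamma\}\qquad(0\le t\le T).
\end{equation}

We claim that, for a small fixed $\veps>0$ and any $t\in[0,T]$,
\begin{equation}\label{error}
V[v(t)]\le\Lambda\quad\Longrightarrow\quad\|\jb x\cR(t)\|_{L^2}\lesssim T^{-1}\Lambda^{\f12-\veps}.
\end{equation}
To prove this, abbreviate $\mathsf v=U_rv(t)$, $\mathsf z=U_rz(t)$ and $H=F(\mathsf v+\mathsf z)-F(\mathsf v)$. By \eqref{weight}, we have $\|\mathsf v\|_{H^{1,1}}\lesssim\Lambda^{1/2}$ and
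\[
\|\jb x\cR\|_{L^2}\lesssim\int_I\big\|\jb x|H|+|\dx H|\big\|_{L^2}\,dr .
\]
We use the pointwise bounds
\[
|H|\lesssim|\mathsf z|\big(|\mathsf v|^{p-1}+|\mathsf z|^{p-1}\big),\quad
|\dx H|\lesssim\big(|\mathsf v|^{p-2}+|\mathsf z|^{p-2}\big)\big(|\mathsf z||\dx\mathsf v|+(|\mathsf v|+|\mathsf z|)|\dx\mathsf z|\big).
\]
Every term contains a factor $\mathsf z$ or $\dx\mathsf z$. By \eqref{zfar}, the region $|x|\le R/2$ therefore contributes $O(\Lambda^{-n})$ for every $n$. On $|x|>R/2$, we use
\[
\jb x|H|+|\dx H|\lesssim\big(|\mathsf v|^{p-1}+|\mathsf z|^{p-1}\big)\big(\jb x|\mathsf v|+|\dx\mathsf v|+|\dx\mathsf z|\big)+\jb x|\mathsf z|^p .
\]
By \eqref{decay}, \eqref{data} and \eqref{zfar},
\[
\|\jb x|\mathsf z|^p\|_{L^2}\lesssim R^{-\sigma},\qquad\|\mathsf z\|_{L^\infty}^{p-1}\lesssim R^{-\sigma(p-1)/2}\le R^{-1}\le T^{-1}\Lambda^{-1/6}.
\]
For $\mathsf v$, note that $x\mathsf v=U_r(xv)-2irU_r\dx v$. The $L^4L^\infty$ Strichartz estimate and the Sobolev inequality on half-lines give
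\[
\int_I\|\mathsf v\|_{L^\infty(|x|>R/2)}^4dr\lesssim\Big(\f\Lambda{R^2}\Big)^2,\qquad
\sup_{r\in I}\|\mathsf v\|_{L^\infty(|x|>R/2)}^4\lesssim\f\Lambda{R^2}\,\Gamma .
\]
Since $\Gamma\le\Lambda/T$ and $\beta>1$, it follows that
\[
\int_I\|\mathsf v\|_{L^\infty(|x|>R/2)}^{p-1}dr\lesssim\Big(\f\Lambda{R^2}\Big)^{\f{p+3}4}\Gamma^\beta\le T^{-1}\Lambda^{\f{p-1}2-\f{p+3}2\theta}.
\]
The last exponent is negative by the choice of $\theta$. Together with $T\le\Lambda^{1/2}$, these bounds prove \eqref{error}.

Decrease $\veps$ so that $\theta(2-2\sigma)\le1-2\veps$. Then \eqref{data} and $|A[v_0]|\lesssim V[v_0]^{1/2}$ give
\[
V[v_0]+4T|A[v_0]|\le C\Lambda^{1-\veps}+o(1)T^2 .
\]
As long as $V[v]\le\Lambda$, we obtain from \eqref{Vdot}, \eqref{Adot}, \eqref{Kv} and \eqref{error} that
\[
\tfrac d{dt}A[v]\le-\tfrac{c_0}4D+CT^{-2}\Lambda^{1-2\veps},\qquad\tfrac d{dt}V[v]\le4A[v]+CT^{-1}\Lambda^{1-\veps}.
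\]
Integration yields
\[
V[v(t)]+c_0\int_0^t(t-s)D(s)\,ds\le C\Lambda^{1-\veps}+o(1)T^2 .
\]
For large $T$ the right side is less than $\Lambda$. By continuity, the estimate holds on all of $[0,T]$. We take $t=T$ and absorb $o(1)T^2$ using $\Theta(T)\ge T^2/2$. This gives \eqref{upper}.

\smallskip
\emph{Step 2. For $0<h\le T$,}
\begin{equation}\label{lower}
\Gamma(T-h)\le\f{8\,\Theta(T)}{h\min\{h,1\}}.
\end{equation}
Let $\tau=\f12\min\{h,1\}$ and $0\le t\le T-h$. By \eqref{Gdot},
\[
1+G[u(t)]\le D(s)+2\int_t^{t+\tau}D\qquad\text{for all }s\in[t,t+\tau].
\]
Averaging in $s$ gives $1+G[u(t)]\le\f2\tau\int_t^{t+\tau}D$. Since $T-s\ge h/2$ on $[t,t+\tau]$, \eqref{lower} follows.

\smallskip
\emph{Step 3.} We select a time by a doubling argument, in the spirit of \cite{PQS}. Fix $n>2/\veps$, and let $T_1\ge4$ be large. Let $t_0$ maximize $(T_1-t)^n\Gamma(t)$ over $[T_1/2,T_1]$. Put $h=(T_1-t_0)/2$ and $T=t_0+h$. Comparing the values at $t_0$, $T$ and $T_1/2$ gives
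\[
\Gamma(T)\le2^n\Gamma(t_0),\qquad h\ge\tfrac14T_1\Gamma(t_0)^{-1/n}.
\]
In particular, $\min\{h,1\}\ge\Gamma(t_0)^{-1/n}$. By \eqref{lower},
\[
\Theta(T)\ge\tfrac1{32}T_1\Gamma(t_0)^{1-2/n}\gtrsim\big(T\,\Gamma(T)\big)^{1-2/n}.
\]
Since also $\Theta(T)\ge T^2/2$, we have $\Theta(T)\gtrsim\Lambda(T)^{1-2/n}$. By \eqref{upper}, $\Lambda(T)$ is then bounded independently of $T_1$. This contradicts $\Lambda(T)\ge T_1^2/4$.
\end{proof}

For scattering, we need a virial estimate which is invariant under translations. Let $\cJ[f]=\int j_f\,dx$.

\begin{proposition}[Interaction virial estimate]\label{prop:rigid}
Let $u$ be a global solution whose orbit is precompact in $H^1$ modulo translations. Then some $H^1$ limit $f$ of translates of functions $u(t_n)$ satisfies $M[f]K[f]\le2\cJ[f]^2$.
\end{proposition}

\begin{proof}
Let $b$ be a smooth real function which is bounded together with its derivatives, and let $L_b=b\dx+\f12b'$. Then $\f d{dt}\int b|u|^2dx=\mathcal M_b[u]$ and $\f d{dt}\int bj_u\,dx=\mathcal A_b[u]$, where
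\begin{align*}
\mathcal M_b[f]&=2\int b'j_f\,dx+2(bf,iN(f)),\\
\mathcal A_b[f]&=\int\big(2b'|\dx f|^2-\tfrac12b'''|f|^2\big)dx-2(L_bf,N(f)).
\end{align*}
For $B=b$ and $B=L_b$, we use the formula
\[
U_rB=BU_r+i\int_0^rU_{r-s}[\dx^2,B]U_s\,ds .
\]
It gives
\begin{align*}
(bf,iN(f))&=\int_I\int_0^r\big(U_{r-s}(2b'\dx+b'')U_sf,\,F(U_rf)\big)ds\,dr,\\
(L_bf,N(f))&=\f{p-1}{2(p+1)}\int_I\int b'|U_rf|^{p+1}dx\,dr\\
&\quad+\int_I\int_0^r\big(iU_{r-s}(2\dx b'\dx+\tfrac12b''')U_sf,\,F(U_rf)\big)ds\,dr .
\end{align*}
The last pairing is between $H^{-1}$ and $H^1$. Thus $\mathcal M_b[f]$ and $\mathcal A_b[f]$ are bounded in terms of $\|f\|_{H^1}$ and $\|b'\|_{W^{2,\infty}}$ alone.

Suppose now that $f_n\to f$ in $H^1$, that $b_n'$ converges boundedly and pointwise to a constant $\lambda$, and that $b_n'',b_n'''\to0$ uniformly. We have $(\dx h,F(h))=0$ for $h\in H^1$, and $\int_Irg_f'\,dr=g_f(-1)-P[f]$. Dominated convergence therefore gives
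\begin{equation}\label{limits}
\begin{aligned}
\mathcal M_{b_n}[f_n]&\to2\lambda\cJ[f],\\
\mathcal A_{b_n}[f_n]&\to\lambda\Big(2G[f]-(p-1)P[f]-4\int_Irg_f'\,dr\Big)=\lambda K[f].
\end{aligned}
\end{equation}

Choose a real $\chi\in C_c^\infty$ with $\chi(x)=x$ near $0$. Let $\chi_n(x)=n\chi(x/n)$ and
\[
\mathcal I_n(t)=\iint\chi_n(x-y)|u(t,y)|^2j_{u(t)}(x)\,dx\,dy .
\]
This function is bounded on $\R$, so $\mathcal I_n'(t_n)\le1/n$ for some $t_n$. Along a subsequence, suitable translates $f_n$ of $u(t_n)$ converge in $H^1$ to some $f$. By translation invariance,
\[
\mathcal I_n'(t_n)=\int|f_n(y)|^2\mathcal A_{\chi_n(\cdot-y)}[f_n]\,dy+\mathcal M_{b_n}[f_n],\qquad b_n(y)=\int\chi_n(x-y)j_{f_n}(x)\,dx .
\]
We apply \eqref{limits} to the first term with $\lambda=1$, for each fixed $y$, and to the second term with $\lambda=-\cJ[f]$. This gives $\mathcal I_n'(t_n)\to M[f]K[f]-2\cJ[f]^2$, and the proposition follows.
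\end{proof}

\section{Proofs of Theorems \ref{thm:var} and \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Using \eqref{scale} and multiplication by constants, we find
\begin{equation}\label{mono}
y^\beta\,\Pi(m,k)\le\Pi(m,yk)\le y^{\f{p+1}2}\Pi(m,k)\qquad(y\ge1).
\end{equation}
Thus $\Pi(m,k)/k$ is continuous and strictly increasing in $k$, with range $(0,\infty)$. So $k_1(m)$ exists and is unique.

Let $f_n$ be a maximizing sequence for $\Pi(m,k)$. After translations and passing to a subsequence, $f_n\rightharpoonup f\ne0$. Write $G[f]=\theta k$ with $0<\theta\le1$. By \eqref{split}, we have $M[f_n-f]\le m$ for large $n$, and $G[f_n-f]\le(1-\theta)k+o(1)$. By \eqref{split} and \eqref{mono},
\[
\Pi(m,k)=P[f]+\lim_{n\to\infty}P[f_n-f]\le\big(\theta^\beta+(1-\theta)^\beta\big)\Pi(m,k).
\]
Since $\beta>1$, this forces $\theta=1$. Then $P[f_n-f]\to0$, so $f$ is a maximizer.

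Since $g_f>0$ on all of $\R$, \eqref{GNS} gives the strict inequality
\[
\Pi(m,k)=P[f]<\f{\cC_p}{p+1}m^{\f{p+7}4}k^\beta .
\]
Hence $2\beta\,\Pi(m,k_0(m))<k_0(m)$, that is, $k_1(m)>k_0(m)$.

Finally, \eqref{GN} gives $\Pi(m,k)\lesssim m^{(p+3)/4}k^{\beta+1}$. For $k\le m/2$, the reverse bound follows from \eqref{scale} by testing with $\sqrt m\,\phi^{2k/m}$, where $\phi=\pi^{-1/4}e^{-x^2/2}$. So $k_1(m)^\beta\sim m^{-(p+3)/4}$ for large $m$.
\end{proof}

Let $e_m(k)=\f12k-\Pi(m,k)$. Then $E[f]\ge e_m(G[f])$ whenever $0<M[f]\le m$, and $e_m(k_1(m))=\cE_1(m)$. For $k<k_1(m)$ we have $e_m(k)>\f{\beta-1}{2\beta}k$. Consequently,
\begin{equation}\label{gap}
e_m(k)>\cE_0(m)\qquad\text{for }k_0(m)\le k\le k_1(m).
\end{equation}
Thus, when $M[u_0]=m$ and $E[u_0]\le\cE_0(m)$, comparing $G[u_0]$ with $k_0(m)$ is the same as comparing it with $k_1(m)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
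By the conservation laws, $e_m(G[u(t)])\le E[u_0]<e_m(k_1(m))$. So the continuous function $G[u(t)]$ never takes the value $k_1(m)$. This proves (i) and the first claim of (ii).

In case (ii), \eqref{K} gives
\[
K[u(t)]\le4\beta E[u_0]-2(\beta-1)k_1(m)=-4\beta\big(\cE_1(m)-E[u_0]\big)<0 .
\]
We may assume $\sigma\le1$, and Proposition \ref{prop:blowup} yields $T_{\max}<\infty$. The datum $\cT u_0$ satisfies the same hypotheses, so $T_{\min}<\infty$ as well.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We abbreviate $k_1=k_1(m)$ and $\cE_*=\cE_*(m)$, and we introduce
\begin{equation}\label{S}
S[f]=E[f]-\f1{4\beta}K[f]=\f{\beta-1}{2\beta}G[f]+\f1\beta g_f(-1).
\end{equation}
By \eqref{GN}, there is $c(m)>0$ such that $K[f]>0$ whenever $0<M[f]\le m$ and $G[f]<c(m)$. Since $E=S$ when $K=0$, it follows that $\cE_*>0$. A maximizer $f$ for $\Pi(m,k_1)$ has $K[f]=-4g_f(-1)<0$. So $K[f^y]=0$ for some $y<1$, and hence $\cE_*\le k_1/2$. Put
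\[
k_2=\f{2\beta}{\beta-1}k_1,\qquad\veps_m=\f{p-1}2(mk_2)^{\f{p-1}4}.
\]
By Theorem \ref{thm:var}, $mk_2\sim m^{-8/(p-5)}$ for large $m$. We choose $m_*$ so that
\[
\veps_m<\min\Big\{\f14,\f{\beta-1}2\Big\}\qquad\text{for all }m\ge m_*,
\]
and we fix such an $m$ for the rest of the section.

\begin{lemma}\label{lem:fiber}
Let $0<M[f]\le m$.
\begin{enumerate}
\item[(i)] On $\{y>0:yG[f]\le k_2\}$, the function $S[f^y]$ has positive derivative and $y^{-\beta}K[f^y]$ has negative derivative.
\item[(ii)] If $K[f]\le0$, then $S[f]\ge\cE_*$. The inequality is strict if $K[f]<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), it suffices to consider $y=1$. By \eqref{scale} and \eqref{gprime}, at $y=1$,
\begin{align*}
-\tfrac14\tfrac d{dy}\big(y^{-\beta}K[f^y]\big)=\beta\tfrac d{dy}S[f^y]&=\tfrac{\beta-1}2G[f]+(\beta+1)g_f(-1)-g_f'(-1)\\
&\ge\big(\tfrac{\beta-1}2-\veps_m\big)G[f]>0 .
\end{align*}
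For (ii), if $G[f]>k_2$, then $S[f]>k_1>\cE_*$. Otherwise, choose $y\le1$ with $K[f^y]=0$. Then $S[f]\ge S[f^y]=E[f^y]\ge\cE_*$. The first inequality is strict if $K[f]<0$.
\end{proof}

\begin{proposition}[Existence of a ground state]\label{prop:ground}
The infimum $\cE_*$ is attained by a function $\psi$ with $M[\psi]=m$ and $-\dx^2\psi+\omega\psi=N(\psi)$ for some $\omega>0$. Moreover, $\cE_*>\cE_1(m)$.
\end{proposition}

\begin{proof}
A minimizing sequence $f_n$ is bounded in $H^1$ by \eqref{S}. It also satisfies $(4\beta+4)\max_Ig_{f_n}\ge2G[f_n]\ge2c(m)$. So we may assume $f_n\rightharpoonup\psi\ne0$.

Suppose $K[\psi]>0$. Then \eqref{split} gives $K[f_n-\psi]<0$, $S[f_n-\psi]<\cE_*$ and $M[f_n-\psi]\le m$ for large $n$. This contradicts Lemma \ref{lem:fiber} (ii). Thus $K[\psi]\le0$, while $S[\psi]\le\cE_*$ by \eqref{split}. The same lemma gives $K[\psi]=0$ and $E[\psi]=\cE_*$. In particular, $G[\psi]<k_2$.

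By \eqref{scale}, both $E[f^y]$ and $K[f^y]$ are $C^1$ functions of $(f,y)$. Lemma \ref{lem:fiber} (i) and the implicit function theorem provide a $C^1$ function $y(f)$ near $\psi$ with $y(\psi)=1$ and $K[f^{y(f)}]=0$. The functional $f\mapsto E[f^{y(f)}]$ has a local minimum on $\{M\le m\}$ at $\psi$. Since $K[\psi]=0$, its derivative at $\psi$ equals that of $E$. Hence $-\dx^2\psi+\omega\psi=N(\psi)$ for some $\omega\ge0$, and $\omega=0$ if $M[\psi]<m$.

By \eqref{gprime}, $g_\psi(-1)\le P[\psi]+\veps_mG[\psi]$. So $K[\psi]=0$ implies $(1-2\veps_m)G[\psi]\le\f{p-1}2P[\psi]$, and thus $G[\psi]\le(p-1)P[\psi]$. Therefore
\[
\omega M[\psi]=(p+1)P[\psi]-G[\psi]>0 .
\]
It follows that $\omega>0$ and $M[\psi]=m$.

Finally, let $y_1=k_1/G[\psi]$. By Lemma \ref{lem:fiber} (i), $E[\psi]\ge E[\psi^{y_1}]\ge e_m(k_1)=\cE_1(m)$. Equality would require $y_1=1$ and $2\beta P[\psi]=G[\psi]$. This is impossible, because $K[\psi]=0$ and $g_\psi(-1)>0$.
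\end{proof}

Define
\[
\cO^\pm=\{f:0<M[f]\le m,\ E[f]<\cE_*,\ \pm K[f]>0\}.
\]

\begin{lemma}\label{lem:wells}
The sets $\cO^\pm$ are invariant under the flow and under $\cT$. On $\cO^-$ we have $K\le-4\beta(\cE_*-E)$, and on $\cO^+$ we have $E\ge S\ge\f{\beta-1}{2\beta}G$. If $M[f]=m$, $E[f]<\cE_1(m)$ and $G[f]<k_1$, then $f\in\cO^+$.
\end{lemma}

\begin{proof}
By the definition of $\cE_*$, the functional $K$ does not vanish on $\cO=\{0<M\le m,\ E<\cE_*\}$. This gives invariance under the flow. The two bounds follow from \eqref{S} and Lemma \ref{lem:fiber} (ii).

Let $f\in\cO^+$. Then $G[f]<k_2$, so $K[f^y]>0$ and $E[f^y]\le E[f]$ for $y\le1$. The path $\cT(f^y)$, $0<y\le1$, thus lies in $\cO$, and $K$ is positive on it for small $y$. Hence $\cT f\in\cO^+$. Since $\cT$ is an involution of $\cO$, it preserves $\cO^-$ too.

For the last claim, let $y_1=k_1/G[f]>1$. Then $E[f^{y_1}]\ge\cE_1(m)>E[f]$. If $K[f]\le0$, then $E[f^y]$ would decrease on $[1,y_1]$ by Lemma \ref{lem:fiber} (i), which is a contradiction.
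\end{proof}

Part (ii) of Theorem \ref{thm:sharp} follows from Lemma \ref{lem:wells} and Proposition \ref{prop:blowup}, applied to $u_0$ and to $\cT u_0$.

We turn to part (i). By Lemma \ref{lem:wells}, solutions in $\mathcal K=\cO^+\cup\{0\}$ are global and bounded in $H^1$. Fix $u_0\in\cO^+$, and choose $\mu>0$ so small that $L=E+\mu M$ satisfies $L[u_0]<\cE_*$. On $\mathcal K$ we have $L[f]\sim\|f\|_{H^1}^2$. For $\ell<\cE_*$, define
\[
B(\ell)=\sup\{\|u\|_{X(\R)}:u\text{ solves \eqref{eq}},\ u(0)\in\mathcal K,\ L[u(0)]\le\ell\}.
\]
This is finite for small $\ell$, by \eqref{lin} and Lemma \ref{lem:stab} (i) with $\tilde u=0$. By Lemma \ref{lem:stab} (ii), it suffices to show that $B(\ell)<\infty$ for all $\ell<\cE_*$. Suppose not, and let $\ell_c\in(0,\cE_*)$ be the infimum of those $\ell$ with $B(\ell)=\infty$.

\begin{lemma}[Compactness]\label{lem:PS}
Let $u_n$ be solutions with data $f_n\in\mathcal K$ and $\limsup L[f_n]\le\ell_c$. Suppose that the norms of $u_n$ in $X([0,\infty))$ and in $X((-\infty,0])$ both tend to infinity; they may be infinite. Then a subsequence of $f_n$ converges in $H^1$ modulo translations.
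\end{lemma}

\begin{proof}
By Lemma \ref{lem:stab} (i) and \eqref{lin}, $\|U_tf_n\|_{L^\infty_{t,x}}$ is bounded below. After translating in $x$ and passing to a subsequence, we have $U_{t_n}f_n\rightharpoonup\varphi\ne0$, where either $t_n\equiv0$ or $t_n\to\pm\infty$. Put $\varphi_n=U_{-t_n}\varphi$ and $\rho_n=f_n-\varphi_n$. Then
\[
\Phi[f_n]=\Phi[\varphi_n]+\Phi[\rho_n]+o(1)\qquad\text{for }\Phi=M,\ S,\ L .
\]
If $t_n\equiv0$, this follows from \eqref{split}. Otherwise it follows from the orthogonality in $M$ and $G$ and from $\max_Ig_{\varphi_n}\to0$.

For large $n$, both $\varphi_n$ and $\rho_n$ therefore have $M\le m$ and $S<\cE_*$. By Lemma \ref{lem:fiber} (ii), they have $K\ge0$, and hence $E\ge0$. It follows that both belong to $\mathcal K$, and that $L[\rho_n]\le\ell_c-\mu M[\varphi]+o(1)$. So the solutions $w_n$ with data $\rho_n$ are bounded in $X(\R)$.

If $t_n\to\pm\infty$, then $U_t\varphi_n\to0$ in $X(J)$ for one of the two half-lines $J$. Lemma \ref{lem:stab} (i) with $\tilde u=w_n$ then bounds $u_n$ in $X(J)$, contrary to the assumption. Hence $t_n\equiv0$ and $\rho_n\rightharpoonup0$.

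Suppose that $\|\rho_n\|_{H^1}\ge c>0$ along a subsequence. Then $L[\varphi]<\ell_c$, so the solution $v$ with data $\varphi$ lies in $X(\R)$. The $w_n$ are bounded in $L^\infty H^1$ and uniformly Lipschitz in time with values in $H^{-1}$. Also, $N$ is weakly sequentially continuous on $H^1$. So every subsequential weak limit of $w_n$ solves \eqref{eq} with zero data, and it vanishes by uniqueness. Thus $U_rw_n(t,x)\to0$ pointwise and boundedly. We now use
\[
|F(\zeta+\zeta')-F(\zeta)-F(\zeta')|\lesssim|\zeta|^{p-1}|\zeta'|+|\zeta||\zeta'|^{p-1},
\]
and we approximate $U_rv$ in $L^a_{t,r}L^{p+1}_x$ by bounded functions of compact support. By H\"older's inequality and dominated convergence,
\[
\|F(U_rv+U_rw_n)-F(U_rv)-F(U_rw_n)\|_{Y(\R)}\to0 .
\]
By \eqref{duh} and Lemma \ref{lem:stab} (i) with $\tilde u=v+w_n$, the $u_n$ are bounded in $X(\R)$. This is again a contradiction, so $\rho_n\to0$ in $H^1$.
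\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (i)]
Choose solutions $u_n$ in $\mathcal K$ with $\limsup L[u_n]\le\ell_c$ and $\|u_n\|_{X(\R)}\to\infty$. After translations in time, Lemma \ref{lem:PS} applies, and it yields a limit in $\mathcal K$. By Lemma \ref{lem:stab} (i), the solution $u_c$ with this limit as data has infinite $X$ norm on both half-lines. In particular, $u_c\ne0$. Applying Lemma \ref{lem:PS} to time translates of $u_c$, we see that its orbit is precompact modulo translations.

Let $f$ be given by Proposition \ref{prop:rigid}. Then $0<M[f]\le m$ and $S[f]\le\ell_c<\cE_*$. Put $\tilde f=e^{-i\xi x}f$ with $\xi=\cJ[f]/M[f]$. By the Galilean invariance of the free equation, $g_{\tilde f}=g_f$. Moreover, $G[\tilde f]=G[f]-\cJ[f]^2/M[f]$. Hence
\[
K[\tilde f]=K[f]-\f{2\cJ[f]^2}{M[f]}\le0,\qquad S[\tilde f]\le S[f]<\cE_* .
\]
This contradicts Lemma \ref{lem:fiber} (ii), so the solution with data $u_0$ scatters. The last sentence of (i) is contained in Lemma \ref{lem:wells}.
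\end{proof}

\section{Proof of Theorem \ref{thm:fail}}\label{sec:fail}

We start at $p=9$. By \cite[Theorem 1.1 and Remarks 1.2 (i)]{CHL}, in this case \eqref{GNS} has an extremizer $Q\in H^1$ such that
\begin{equation}\label{Q}
Q-\dx^2Q=\int_\R U_{-s}F(U_sQ)\,ds,\qquad\int_\R g_Q\,dr=\tfrac12G[Q].
\end{equation}
Write $m_Q=M[Q]$. Equality in \eqref{GNS} then means that $\cC_9\,m_Q^4=5$.

\begin{lemma}\label{lem:Q}
For $p=9$ and $L\ge1$, we have $\int_{|r|>L}g_Q\,dr\lesssim L^{-3}$.
\end{lemma}

\begin{proof}
The function $n(r)=\|U_rQ\|_{L^\infty}$ belongs to $L^4\cap L^\infty$ and tends to $0$ at infinity. The operator $(1-\dx^2)^{-1}$ is bounded on $L^\infty$. So \eqref{Q} and the dispersive estimate give
\[
n(r)\lesssim\int_\R|r-s|^{-1/2}n(s)^7ds .
\]
Let $n^*(L)=\sup_{|r|\ge L}n(r)$. We split the integral at $|s|=L$ and use that $\int|r-s|^{-1/2}n(s)^4ds$ is bounded in $r$. For large $L$, this gives
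\[
n^*(2L)\le CL^{-1/2}+Cn^*(L)^3\le CL^{-1/2}+\tfrac12n^*(L).
\]
Since $\f12<2^{-1/2}$, iteration yields $n^*(L)\lesssim L^{-1/2}$. Hence $g_Q(r)\le m_Q\,n(r)^8\lesssim|r|^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Fix $\kappa>0$ with $m_Q\kappa\le1$ and $m_Q^3\kappa\le1$. By \eqref{GN}, for every $p\ge9$,
\begin{equation}\label{barrier}
M[h]\le m_Q\ \text{ and }\ G[h]=\kappa\quad\Longrightarrow\quad E[h]\ge\kappa/4 .
\end{equation}

For $p=9$, \eqref{scale}, \eqref{Q} and Lemma \ref{lem:Q} give
\[
E[U_{1/2}(Q^y)]=y\int_{|r|>y/2}g_Q\,dr\lesssim y^{-2},\qquad G[U_{1/2}(Q^y)]=yG[Q].
\]
We first take $y$ large and then $\theta<1$ close to $1$. The function $f=\theta\,U_{1/2}(Q^y)$ then satisfies
\begin{equation}\label{well}
M[f]<m_Q,\qquad G[f]>\kappa,\qquad E[f]<\kappa/4 .
\end{equation}
We keep $f$ fixed and put $m=M[f]=\theta^2m_Q$. By dominated convergence, \eqref{well} remains true for $p>9$ close to $9$.

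The bound $\|U_rh\|_{L^\infty}^4\le M[h]G[h]$ shows that $\cC_p\le\cC_9$. By \eqref{k0},
\[
\liminf_{p\downarrow9}k_0(m)^{\beta-1}\ge\f5{\cC_9m^4}=\theta^{-8}>1 .
\]
Thus $k_0(m)$ grows at least exponentially in $1/(\beta-1)$, and both $k_0(m)$ and $\cE_0(m)$ tend to infinity as $p\downarrow9$. Choose $p_1>9$ so that, for $9<p<p_1$, \eqref{well} holds together with $G[f]<k_0(m)$ and $\kappa/4<\cE_0(m)$.

The data satisfying both \eqref{CHLglobal} and the three inequalities in \eqref{well} form an open subset of $H^1$ which contains $f$. Their solutions are global. By \eqref{barrier} and continuity, they satisfy $G[u(t)]>\kappa$ for all $t$. Therefore
\[
P[u(t)]=\tfrac12G[u(t)]-E[u_0]>\kappa/4\qquad\text{for all }t\in\R .
\]
Scattering in either direction would force $P[u(t)]\to0$ in that direction, so it does not occur.

It remains to find a standing wave. By \eqref{barrier}, \eqref{gap} and Theorem \ref{thm:var}, the continuous function $e_m$ is at least $\kappa/4$ at both endpoints of $[\kappa,k_0(m)]$. On the other hand, $e_m(G[f])\le E[f]<\kappa/4$. So its minimum over this interval is attained at an interior point $k$. Let $\psi$ be a maximizer for $\Pi(m,k)$ with $G[\psi]=k$. Then $\psi$ minimizes $E$ on
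\[
\{h:M[h]\le m,\ \kappa<G[h]<k_0(m)\}.
\]
Hence $-\dx^2\psi+\omega\psi=N(\psi)$ for some $\omega\ge0$, and $e^{i\omega t}\psi$ is a nonzero solution. It satisfies $E[\psi]<\cE_0(m)$, $G[\psi]<k_0(m)$ and $M[\psi]\le m$. Since $k_0$ and $\cE_0$ are decreasing functions of the mass, $\psi$ satisfies \eqref{CHLglobal}.
\end{proof}

\end{document}
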